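\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}

\title[Lotka--Volterra Equations with $(1:-n:1)$ Resonance]{Integrability and Linearizability of $(1:-n:1)$ Resonant Lotka--Volterra Equations for Every $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every integer $n\ge2$ we list all three dimensional Lotka--Volterra systems with $(1:-n:1)$ resonance that are integrable at the origin, and all that are linearizable. Linearizability is equivalent to the vanishing of one iterated Lie bracket. Integrability is decided by the resonant terms of degree at most $(n+1)^2$, and this bound is sharp. The proofs use no computer algebra. For $n=3$ they settle two cases that had been treated only for infinitesimal parameter values.
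\end{abstract}

\maketitle

\section{Introduction}

A resonant singular point in dimension three has two independent analytic first integrals only when infinitely many polynomials in the coefficients vanish. The usual approach is to fix the resonance, decompose the zero set of the first few polynomials by computer, and find a separate integrability proof for each component. This approach cannot handle infinitely many resonances.

This paper treats the Lotka--Volterra system
\begin{equation}\label{sys}
\begin{split}
\dot x&=x(1+ax+by+cz),\\
\dot y&=y(-n+dx+ey+fz),\\
\dot z&=z(1+gx+hy+kz),
\end{split}
\end{equation}
with nine complex parameters and an arbitrary integer $n\ge2$.

In the plane, the Lotka--Volterra saddles with $1:-n$ resonance have been classified for all $n$; see Christopher, Marde\v{s}i\'c and Rousseau \cite{CMR}. Christopher and Rousseau \cite{CR} handled further planar resonances by monodromy. In dimension three, the classifications known to us for two independent resonances concern one triple of eigenvalues at a time. Aziz and Christopher \cite{AC} solved $(1:-1:1)$, $(2:-1:1)$ and $(1:-2:1)$, and asked for more geometric proofs of sufficiency. Aziz, Christopher, Llibre and Pantazi \cite{ACLP} solved $(3:-1:2)$. The closest work is that of Qadir, Aziz and Hamad \cite{QAH}, who computed 41 cases, together with dual cases, for $(1:-3:1)$. In their Cases 17 and 31, sufficiency is argued only when $a$ is infinitesimal.

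Our main result, Theorem \ref{main}, gives explicit necessary and sufficient conditions for the integrability and for the linearizability of \eqref{sys}, for all $n\ge2$. Sections \ref{s3} and \ref{s4} reduce both problems to asking when certain functions are polynomials in time along a homogeneous quadratic flow, and answer that question with the Riemann--Hurwitz formula. Section \ref{s5} contains the classification. Section \ref{s6} compares it with \cite{QAH} and determines how many orders of obstructions are needed.

Several ingredients have precedents. Linearizing the node in the plane $y=0$ first is a device of \cite{AC}. The use of holonomy to detect first integrals goes back to \cite{MM}. Lie bracket conditions for isochronicity are studied in \cite{CP}, and Lotka--Volterra systems are integrated by incomplete beta functions in \cite{Maier}.

\section{Basic Definitions and Known Results}

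Let $\chi$ be the vector field of \eqref{sys}. We write $(x_1,x_2,x_3)=(x,y,z)$, $\lambda=(1,-n,1)$, and $\D_P=\sum P_ix_i\partial_{x_i}$ for a triple of functions $P$. The symbol $O(y^m)$ denotes a series divisible by $y^m$, or a field $\D_P$ with $P$ divisible by $y^m$. Put
\[
E=x\partial_x+z\partial_z,\qquad \Theta=y\partial_y,\qquad B=\D_{(b,e,h)}.
\]
Then $\chi=L+Q+R$, where
\[
L=E-n\Theta,\qquad Q=\D_{(ax+cz,\;dx+fz,\;gx+kz)},\qquad R=yB.
\]
These fields satisfy $[L,Q]=[E,Q]=Q$ and $[\Theta,Q]=0$. We set $R_j=(\ad Q)^jR$, where $(\ad Q)W=[Q,W]$.

A change of coordinates is \emph{admissible} if it has the form $X_i=x_i(1+O(x,y,z))$. As in \cite{AC,QAH}, the system is \emph{integrable} if an analytic admissible change carries $\chi$ to $(1+u)L$ with $u(0)=0$. It is \emph{linearizable} if one can take $u=0$. We call it \emph{integrable to order $m$} if there are formal series
\[
\phi_1=x^ny(1+O(x,y,z)),\qquad \phi_2=yz^n(1+O(x,y,z))
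\]
with $\chi(\phi_i)/\phi_i=O(y^{m+1})$. An integrable system is integrable to every order.

The \emph{dual} of a condition is obtained by exchanging $x$ and $z$, that is, by $a\leftrightarrow k$, $b\leftrightarrow h$, $c\leftrightarrow g$, $d\leftrightarrow f$.

We shall use Lagrange's formula. If $F$ and $q$ are analytic at $t_0$ and $t=t_0+\varepsilon q(t)$, then for small $\varepsilon$
\begin{equation}\label{lag}
\frac{F(t)}{1-\varepsilon q'(t)}=\sum_{l\ge0}\frac{\varepsilon^l}{l!}(Fq^l)^{(l)}(t_0).
\end{equation}

\section{Poincar\'e--Dulac Normal Form and Linearizability}\label{s3}

The field $L$ multiplies $x^iy^jz^l$ by its \emph{weight} $i-nj+l$. A nonconstant monomial of weight zero is \emph{resonant}. Such a monomial has $j\ge1$ and degree $j(n+1)$.

Let $P$ be analytic with $P(0)=0$. The substitution $x_i=X_i\exp w_i(X)$ carries $L+\D_P$ to $L+\D_U$ exactly when
\begin{equation}\label{hom}
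Lw+U+\D_Uw=P(X_1\exp w_1,X_2\exp w_2,X_3\exp w_3).
\end{equation}
Solving degree by degree gives a unique formal solution without constant terms in which $U$ has only resonant monomials and $w$ has none. The next lemma is standard, and its part (b) is a case of Bruno's theorem \cite{Bruno}. We include the proof because we need admissible changes.

\begin{lemma}\label{nf}
\begin{enumerate}[(a)]
\item Suppose that a formal admissible change carries $\chi$ to
\begin{equation}\label{trunc}
L+\sum_{j=1}^mY^j\D_{U^{(j)}}+O(Y^{m+1}),
\end{equation}
with $U^{(j)}(X,Z)$ homogeneous of degree $nj$. Then $\chi$ is integrable to order $m$ if and only if every $U^{(j)}$ is a multiple of $\lambda$. If $\chi$ is linearizable, every $U^{(j)}$ is zero.
\item If the solution of \eqref{hom} has $U=u\lambda$, then $u$ and $w$ converge.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If every $U^{(j)}$ is a multiple of $\lambda$, take $\phi_1=X^nY$ and $\phi_2=YZ^n$. Otherwise let $j$ be the first exception. Consider $\phi=X^{\nu_1}Y^{\nu_2}Z^{\nu_3}\exp v$ with $\langle\nu,\lambda\rangle=0$. The product of $Lv$ with a series of weight zero has no resonant terms, and the resonant terms of $v$ are divisible by $Y$. So the resonant part of $\chi(\phi)/\phi$ is $Y^j\langle\nu,U^{(j)}\rangle+O(Y^{j+1})$. Its first term cannot vanish for both $\nu=(n,1,0)$ and $\nu=(0,1,n)$. For the last assertion, apply the same computation to the three linearizing coordinates and the first nonzero $U^{(j)}$.

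(b) Put $v=Lw$. The left side of \eqref{hom} has resonant part $u\lambda$ and nonresonant part $v+uv$. Let $G(s)$ be the sum of the four series obtained from $u,v_1,v_2,v_3$ by taking absolute values of the coefficients and setting $X=Y=Z=s$. Nonzero weights have modulus at least one, so $G$ also majorizes each $w_i$. Hence $G$ is majorized by $\widehat P(s\exp G)+G^2$, for a convergent series $\widehat P$ with nonnegative coefficients and $\widehat P(0)=0$. By induction on the degree, $G$ is majorized by the solution of $G_*=\widehat P(s\exp G_*)+G_*^2$, $G_*(0)=0$. This solution is analytic by the implicit function theorem.
\end{proof}

Thus \eqref{sys} is integrable if and only if it is integrable to every order. The coefficients of $U$ are polynomials in the parameters, so the integrable systems form an algebraic set.

\begin{theorem}\label{lin}
System \eqref{sys} is linearizable if and only if $R_n=0$. It is integrable to order one if and only if $R_n$ is a multiple of $L$.
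\end{theorem}

\begin{proof}
The time-one map $\Phi$ of $Q$ is an analytic admissible change near the origin, and $\Phi^*=\exp(\ad Q)$ on vector fields. Since $\Phi^*L=L-Q$ and $\Phi^*Q=Q$,
\begin{equation}\label{pull}
\Phi^*\chi=L+\sum_{j\ge0}R_j/j!.
\end{equation}
Here $R_j=y\D_{P_j}$ with $P_j(x,z)$ homogeneous of degree $j$, so $yP_j$ has weight $j-n$.

For $j=1,2,\dots$ in turn, remove the nonresonant terms of order $y^j$ by a substitution $x_i=X_i\exp(Y^jw_i(X,Z))$. Each step is analytic, because it only divides the coefficients of a convergent series by nonzero integers. Hence \eqref{trunc} can be reached by an \emph{analytic} change for every $m$, with $y\D_{U^{(1)}}=R_n/n!$. Lemma \ref{nf}(a) gives the second assertion and the necessity in the first.

If $R_n=0$, then \eqref{pull} equals $L+\D_P$ with all monomials of $P$ of negative weight. Induction on the degree in \eqref{hom} shows that $U=0$ and that $w$ has only monomials of negative weight. By Lemma \ref{nf}(b), $w$ converges.
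\end{proof}

\section{Holonomy and Polynomial Solutions}\label{s4}

Put
\[
\beta=b-h,\qquad \Delta=(a-g)x+(c-k)z.
\]
Throughout this section we assume $\Delta\not\equiv0$. Then $R=pL+qQ+r\Theta$, where
\begin{equation}\label{pqr}
q=\beta y/\Delta,\qquad p=by-q(ax+cz),\qquad r=ey+np-q(dx+fz).
\end{equation}
Fix a germ of an integral curve $\gamma(t)=(x(t),y(t),z(t))$ of $Q$ on which $xyz\Delta\ne0$. We regard $p,q,r$ as functions of $t$ along $\gamma$, write $'=d/dt$, and set
\[
\sigma=q'-np,\qquad \tau=\sigma+r.
\]
Since $(x/z)'=\Delta x/z\neq0$, a homogeneous polynomial in $x,z$ is determined by its restriction to $\gamma$. For the same reason,
\[
(t,I,K)\longmapsto\bigl(Ix(t),\,KI^{-n}y(t),\,Iz(t)\bigr),\qquad I\ne0,
\]
is a coordinate system. In it $L=I\partial_I$, $Q=I\partial_t$ and $\Theta=K\partial_K$. With $J=KI^{-n}$, system \eqref{sys} becomes
\begin{equation}\label{model}
\dot t=I+Jq(t),\qquad \dot I=I(1+Jp(t)),\qquad \dot K=KJr(t).
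\end{equation}

\subsection{The obstructions to integrability}

\begin{lemma}\label{obs}
There are polynomials $\A_m,\B_m$ in $q,\sigma,r$ and their derivatives, depending only on $n$ and $m\ge1$, with the following properties.
\begin{enumerate}[(i)]
\item The system is integrable to order $m$ if and only if $\A_j\equiv\B_j\equiv0$ for all $j\le m$.
\item Each monomial of $\A_m$ or $\B_m$ has $m$ factors, of which $\alpha\le m-1$ come from $q$. Its total number of differentiations is $mn+\alpha-1$ in $\A_m$ and $mn+\alpha$ in $\B_m$.
\item The terms with $\alpha=m-1$ in $\A_m$ and $\B_m$ add up, respectively, to
\[
c_m\bigl((\sigma-(m-1)r)q^{m-1}\bigr)^{(mn+m-2)}\quad\text{and}\quad c_m\bigl(rq^{m-1}\bigr)^{(mn+m-1)},
\]
where $c_m=(-1/n)^{m-1}/\bigl((m-1)!\,(mn)!\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=t-I+Jq(t)/n$. From \eqref{model} we get $\dot J=J(Jr-n-nJp)$, and then $\dot H=(IJ\sigma+J^2q\tau)/n$. With $I$ as the independent variable,
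\begin{equation}\label{HK}
I\frac{dH}{dI}=\frac{IJ\sigma+J^2q\tau}{n(1+Jp)},\qquad I\frac{d\log K}{dI}=\frac{Jr}{1+Jp}.
\end{equation}
Here $p=(q'-\sigma)/n$, and the functions are evaluated at the solution of $t=H+I-Jq(t)/n$.

Expand the right sides in powers of $K$. Each coefficient is analytic for small $H$ and small $I\neq0$, with at most a pole at $I=0$. Its Laurent coefficients are polynomials in $q,\sigma,r$ and their derivatives at $H$. There are unique formal series
\[
\widetilde H=H+\sum_{m\ge1}K^mH_m(H,I),\qquad \log\widetilde K=\log K+\sum_{m\ge1}K^mK_m(H,I),
\]
with coefficients of the same kind and without terms in $I^0$, such that along \eqref{HK}
\[
I\frac{d\widetilde H}{dI}=\sum_{m\ge1}K^m\A_m(H),\qquad I\frac{d\log\widetilde K}{dI}=\sum_{m\ge1}K^m\B_m(H).
\]
Indeed, at step $m$ one solves $I\partial_IH_m+(\text{known terms})=\A_m$. So $\A_m$ is the coefficient of $I^0$ in the known terms, and likewise for $\B_m$.

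(i) The leaf $H=K=0$ is a punctured smooth curve through the origin in the plane $y=0$, tangent to neither axis. Consider the holonomy along the small loop $|I|=\varepsilon$ in this leaf. Call it \emph{trivial to order $m$} if it changes $H$ and $\log K$ by $O(K^{m+1})$. This property does not depend on the transversal or on its coordinates, provided that the second coordinate is $y$ times a unit.

Suppose $\A_j\equiv\B_j\equiv0$ for $j<m$, and truncate $\widetilde H,\log\widetilde K$ after the terms in $K^m$. The holonomy changes these two functions by $2\pi\sqrt{-1}\,K^m(\A_m,\B_m)+O(K^{m+1})$. By induction, it is trivial to order $m$ exactly when $\A_j\equiv\B_j\equiv0$ for $j\le m$.

Now use analytic coordinates in which $\chi$ has the form \eqref{trunc}, and suppose that $U^{(j)}$ is a multiple of $\lambda$ for $j<m$. The leaf is a line, on which our loop is homotopic to a circle $|X|=\text{const}$. The holonomy changes $\log(Z/X)$ and $\log(X^nY)$ by
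\[
2\pi\sqrt{-1}\,Y^m\bigl(U_3^{(m)}-U_1^{(m)},\ nU_1^{(m)}+U_2^{(m)}\bigr)+O(Y^{m+1}).
\]
So it is trivial to order $m$ exactly when $U^{(1)},\dots,U^{(m)}$ are multiples of $\lambda$. Lemma \ref{nf}(a) gives (i).

(ii) The construction is unique, and so it respects the symmetries of \eqref{HK}. Multiplying $q,\sigma,r$ by a constant and dividing $K$ by that constant shows that each monomial has $m$ factors. The substitution $(t,I,H,K)\to(\varepsilon t,\varepsilon I,\varepsilon H,\varepsilon^nK)$ replaces $q,\sigma,r$ by $\varepsilon^{-1}q(\varepsilon t),\sigma(\varepsilon t),r(\varepsilon t)$. It replaces $\A_m,\B_m$ by $\varepsilon^{mn-1}\A_m(\varepsilon H),\varepsilon^{mn}\B_m(\varepsilon H)$. This gives the number of differentiations. When $\sigma=r=0$, the right sides of \eqref{HK} vanish, and so do $H_m,K_m,\A_m,\B_m$. Hence $\alpha\le m-1$.

(iii) By the last observation, the parts linear in $(\sigma,r)$ are the coefficients of $K^mI^0$ in the right sides of \eqref{HK} with $p$ replaced by $q'/n$. Apply \eqref{lag} with $t_0=H+I$ and $\varepsilon=-J/n$. The term $Jr$ gives the stated expression for $\B_m$. The terms $IJ\sigma$ and $J^2q\tau$ give
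\[
mc_m(\sigma q^{m-1})^{(mn+m-2)}\quad\text{and}\quad-(m-1)c_m(\tau q^{m-1})^{(mn+m-2)},
\]
whose sum is the expression for $\A_m$.
\end{proof}

Below, a statement about the degree of a function includes the assertion that it is a polynomial in $t$, and $\deg0=-\infty$.

\begin{theorem}\label{crit}
Let $\Delta\not\equiv0$. System \eqref{sys} is integrable if and only if it is integrable to order $n+1$. This happens if and only if one of the following holds:
\begin{enumerate}[(I)]
\item $\deg q\le n$, $\deg\sigma\le n-2$, $\deg\tau\le n-1$;
\item $\deg q=n+1$, $\deg\sigma\le n-2$, $\deg\tau\le n-2$;
\item $\sigma=\tau=0$.
\end{enumerate}
It is linearizable if and only if (I) holds.
\end{theorem}

\begin{proof}
In each alternative we may replace $\tau$ by $r$. The commutation relations give
\[
R_n=Q^n(p)L+Q^{n-1}(Q(q)-np)\,Q+Q^n(r)\Theta.
\]
So $R_n=0$ means $p^{(n)}=\sigma^{(n-1)}=r^{(n)}=0$, which is (I). Theorem \ref{lin} gives the last assertion.

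Under (III), all $\A_m,\B_m$ vanish by Lemma \ref{obs}(ii). Under (II), each of their monomials has degree at most
\[
\alpha(n+1)+(m-\alpha)(n-2)-(mn+\alpha-1)=1-2(m-\alpha)<0,
\]
and so vanishes. In both cases the system is integrable.

Conversely, suppose that the system is integrable to order $n+1$ and that $(\sigma,r)\ne(0,0)$. From $\A_1=\B_1=0$ we get $\deg\sigma\le n-2$ and $\deg r\le n-1$. The monomials of $\A_2,\B_2$ with $\alpha=0$ then vanish, and hence
\begin{equation}\label{second}
\deg\bigl((\sigma-r)q\bigr)\le2n-1,\qquad \deg(rq)\le2n.
\end{equation}
In particular $q$ is rational.

Suppose that $q$ is not a polynomial of degree at most $n+1$. Then $q\sim q_0v^D$ with $q_0\neq0$, where either $v=t-t_0\to0$ and $D\le-1$, or $v=t\to\infty$ and $D\ge n+2$. In the same limit $v^{-\nu}(\sigma,r)\to(\sigma_0,r_0)\ne(0,0)$ for some $0\le\nu\le n-1$. A monomial of $\B_{n+1}$ with $\alpha$ factors from $q$ is
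\[
O\bigl(|v|^{\alpha(D-1-\nu)+(n+1)(\nu-n)}\bigr).
\]
In both situations $|v|^{D-1-\nu}\to\infty$, so the terms with $\alpha<n$ are of smaller order than the bound for $\alpha=n$. By Lemma \ref{obs}(iii),
\[
\B_{n+1}=c_{n+1}r_0q_0^n\,(v^{\nu+nD})^{(n^2+2n)}+o\bigl(|v|^{\nu+nD-n^2-2n}\bigr).
\]
The derivative is not zero, because $\nu+nD$ is either negative or at least $n^2+2n$. Hence $r_0=0$. The same argument for $\A_{n+1}$ gives $\sigma_0-nr_0=0$, a contradiction.

Thus $\deg q\le n+1$. If $\deg q\le n$, we have (I). If $\deg q=n+1$, then \eqref{second} gives $\deg(\sigma-r)\le n-2$, and we have (II).
\end{proof}

\subsection{Polynomial solutions}

For an integer $N\ge1$ and a constant $\rho\ne0$, put
\[
\xi=\frac1t,\qquad \zeta=\frac{t^{N-1}}{t^N-\rho},\qquad \eta=\zeta-\xi=\frac{\rho}{t(t^N-\rho)}.
\]

\begin{lemma}\label{poly}
Let $\ell$ be a linear form in $x,z$. Let $F(t)$ be a monic polynomial of degree $D\ge1$ with $F'/F=\ell$ along $\gamma$. Up to duality and a translation of $t$, one of the following holds, with integers $i\ge0$ and $j,N\ge1$.
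\[
\begin{array}{c|l|l|l|l}
&\text{parameters}&F&\ell&(ax,kz)\\\hline
(a1)&c=0&t^D&-Dax&\\
(a2)&ac+gk=2ak,\ c\ne k&t^D&-D(ax+kz)&\\
(b1)&c=0,\ g=(1-N)a&t^i(t^N-\rho)^j&-iax-jkz&(-\xi,-N\zeta)\\
(b2)&c=0,\ g=(1+N)a&t^i(t^N-\rho)^j&-Dax-jkz&(-\xi,-N\eta)\\
(b3)&c=(1-N)k,\ g=(1+N)a&t^i(t^N-\rho)^j&-Dax-ikz&(-\zeta,\eta)\\
(c1)&g=3a,\ c=3k&(t^2-\rho)^j&-2j(ax+kz)&\\
(c2)&g=3a,\ k=2c&(t^2-\rho)^j&-2j(ax+cz)&
\end{array}
\]
In every row $a\ne0$, and $k\ne0$ except possibly in (a1). In (c1) and (c2), $x/z$ is not rational in $t$.

Conversely, for the parameters and the form $\ell$ of any row there are a curve $\gamma$ and a polynomial $F$ of degree $D$ with $F'/F=\ell$. In (b1)--(b3) they are given by the table.
\end{lemma}

\begin{proof}
Write $\Delta=ux+vz$. Direct computation gives $Q(\Delta)=(ax+kz)\Delta$.

Suppose first that $F=t^D$. Then $\xi=\ell/D$ is a linear form with $Q(\xi)=-\xi^2$. The line $\xi=0$ is invariant, so $\xi$ divides $zQ(x)-xQ(z)=xz\Delta$. If $\xi$ is a multiple of $x$ or of $z$, we get (a1) or its dual. Otherwise $uv\ne0$ and $\xi=-(ax+kz)$ is a multiple of $\Delta$, which is (a2).

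From now on $F$ has at least two distinct roots. Suppose $v=0$, and use $w=\log(x/z)$ as the parameter. Then $dw=ux\,dt$, and both $d\log x/dw$ and $d\log F/dw$ are affine functions of $\exp(-w)$. So $x$ and $F$ extend to entire functions of $w$ without zeros. The nonconstant entire function $t=\int dw/(ux)$ then omits the roots of $F$, contrary to Picard's theorem. Thus $v\neq0$, and by duality $u\ne0$.

Put $s=ux/\Delta$, so that $s'=s(1-s)\Delta$. Integrating the logarithmic derivatives of $\Delta$ and $F$ with respect to $s$ gives, up to constant factors,
\begin{equation}\label{beta}
dt=s^{\theta_0-1}(1-s)^{\theta_1-1}ds,\qquad F=s^{\mu_0}(1-s)^{\mu_1},
\end{equation}
where $\theta_0=k/(k-c)$, $\theta_1=a/(a-g)$ and $\ell=\mu_0vz-\mu_1ux$. The exponent at infinity is $\theta_\infty=1-\theta_0-\theta_1$. Let $\Sigma=\{0,1,\infty\}$.

Continuation along a loop avoiding $\Sigma$ acts on $t$ by an affine map and multiplies $F(t)$ by a constant. These affine maps permute the roots of $F$. They therefore form a finite cyclic group of rotations, of order $N$ say. Translate $t$ so that $0$ is the centre if $N\ge2$, and a root of $F$ if $N=1$.

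The function $W=t^N$ is single valued in $s$ and has moderate growth at $\Sigma$. So it is rational, of degree $\delta$ say. Outside $\Sigma$, its zeros have order $N$ and it has no other critical points. Choose $\rho\ne0$ such that $t^N-\rho$ divides $F$. By \eqref{beta}, the set $W^{-1}\{\rho,\infty\}$ is contained in $\Sigma$. There are two possibilities.

\emph{The set has two points.} Then $W$ is totally ramified over $\rho$ and $\infty$, and by Riemann--Hurwitz it is unramified elsewhere. Its $\delta$ simple zeros lie in $\Sigma$: for $N\ge2$ because they are simple, and for $N=1$ because $F(0)=0$. Hence $\delta=1$, and $W$ maps $\Sigma$ onto $\{0,\rho,\infty\}$. The corresponding exponents $\theta$ are $1/N$, $1$, $-1/N$. All other values of $W$ are taken outside $\Sigma$, so $F=t^i(t^N-\rho)^j$. Up to duality, $(\theta_1,\theta_0)$ is $(1/N,1)$, $(-1/N,1)$ or $(-1/N,1/N)$. These are (b1), (b2), (b3).

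\emph{The set has three points.} Then the ramification over $\rho$ and $\infty$ is $2\delta-3$, and all zeros of $W$ lie outside $\Sigma$. Riemann--Hurwitz gives $\delta(N-1)/N=1$, so $N=\delta=2$. Since $t$ is not single valued, $W$ is not a square. So $W$ has two simple poles and takes the value $\rho$ doubly. The exponents are $-1/2,-1/2,2$, and $F=(t^2-\rho)^j$. Up to duality these are (c1) and (c2). If $s$ were rational in $t$, it would be even in $t$ by monodromy. It would then be rational in $W$, contrary to $\delta=2$.

In both possibilities $\ell=-(\mu_1/\theta_1)ax-(\mu_0/\theta_0)kz$. The ratio $\mu/\theta$ equals $i$, $j$ or $D$ at a point where $W$ equals $0$, $\rho$ or $\infty$, respectively. This gives the column $\ell$. In (b1)--(b3) the same formula applies to the factors $t$ and $t^N-\rho$, and gives the last column.

For the converse, in (a1) and (a2) the form $\ell/D$ satisfies $Q(\ell/D)=-(\ell/D)^2$. In (b1)--(b3), the last column solves the equations of $Q$, because
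\[
\xi'=-\xi^2,\qquad \zeta'=\zeta((N-1)\xi-N\zeta),\qquad \eta'=-\eta(\xi+N\zeta).
\]
In (c1) and (c2), let $G'/G=\ell/j$. Then $G''$ equals $2(ax-kz)^2G$ and $2a^2x^2G$, respectively. One more differentiation gives $G'''=0$. So $G$ is quadratic, and we take $F=G^j$.
\end{proof}

\section{Necessary and sufficient conditions of integrability and linearizability}\label{s5}

For an integer $m\ge0$, let $(C_m)$ denote the condition
\[
m\le n-2,\qquad\text{or}\qquad m=n-1\ \text{ and }\ b=0.
\]

\begin{theorem}\label{main}
Let $n\ge2$. System \eqref{sys} is integrable at the origin if and only if one of the following conditions, or its dual, holds for some integers $i,m\ge0$ and $j,N\ge1$.
\begin{align*}
1)\ &b=e=h=0\\
2)\ &b-h=d=f=0\\
3)\ &b-h=c=f=d+ma=0,\quad (C_m)\\
4)\ &b-h=ac+gk-2ak=d+ma=f+mk=0,\quad (C_m)\\
5)\ &b-h=c=g+(N-1)a=d+ia=f+jk=0,\quad m=i+Nj,\ (C_m)\\
6)\ &b-h=c=g-(N+1)a=d+ma=f+jk=0,\quad m=i+Nj,\ (C_m)\\
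7)\ &b-h=g-3a=c-3k=d+ma=f+mk=0,\quad m=2j,\ (C_m)\\
8)\ &b-h=g-3a=k-2c=d+ma=f+jk=0,\quad m=2j,\ (C_m)\\
9)\ &g-a=c-k=d+ma=f+mk=0,\quad m\le n-2\\
10)\ &d-a=g-a=e-b=h-b=c-k=f-k=0\\
11)\ &c=f=k=d-a=e-b=ah-bg=0\\
12)\ &c=f=k=d+ma=0,\quad (C_m)\\
13)\ &b=c=e-h=f-k=d+ma=0,\quad m\le n-1\\
14)\ &c=g+(N-1)a=d+ia=f+(j-1)k=0,\quad i+Nj\le n-1\\
15)\ &c=g-(N+1)a=d+ma=f+(j-1)k=0,\quad m=i+Nj,\ (C_m)\\
16)\ &c+(N-1)k=g-(N+1)a=d+ma=f+ik=0,\quad m=i+Nj,\ (C_m)\\
17)\ &c=g+(N-1)a=d-a=f+(j-1)k\\
&\quad=e-b=h+(N-1)b=0,\quad N\ge2,\ Nj\le n\\
18)\ &c+(N-1)k=g-(N+1)a=d+(Nj-1)a=f-k\\
&\quad=e-h=b+(N-1)h=0,\quad N\ge2,\ Nj\le n-1\\
19)\ &g-3a=c-3k=d+(2j-1)a=f+(2j-1)k=e=b+h=0,\quad 2j\le n-1\\
20)\ &g-3a=k-2c=d+(2j-1)a=f+(j-1)k=b=e+h=0,\quad 2j\le n\\
21)\ &c=g-(N+1)a=d+na=f+(j-1)k\\
&\quad=e+nb=h+(nN-1)b=0,\quad N\ge2,\ i+Nj=n\\
22)\ &c+(N-1)k=g-(N+1)a=d+na=f+ik\\
&\quad=e+nb=h+(nN-1)b=0,\quad N\ge2,\ i+Nj=n\\
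23)\ &\rank\begin{pmatrix}a&e&k\\ na+d&nb+e&nc+f\\ a-g&b-h&c-k\end{pmatrix}\le1.
\end{align*}
It is linearizable if and only if one of 1)--20), or its dual, holds.
\end{theorem}

\begin{proof}
Cases 1--5 prove necessity for both assertions, and sufficiency is proved afterwards. We work up to duality. If $b=h$, then $B=bE+e\Theta$ and $[Q,B]=-bQ$, so
\begin{equation}\label{bh}
R_n=Q^n(y)B-nb\,Q^{n-1}(y)\,Q.
\end{equation}

\textbf{Case 1}: $\Delta\equiv0$. Put $\ell=ax+kz$ and $\varphi=dx+fz$. Then $Q=\ell E+\varphi\Theta$ and
\[
Q^j(y)=y\varphi(\varphi+\ell)\cdots(\varphi+(j-1)\ell).
\]
If $Q^{n-1}(y)=0$, we have 9). So assume $Q^{n-1}(y)\ne0$. By Theorem \ref{lin}, $R_n$ must be a multiple of $L$.

Let $b=h$. By \eqref{bh},
\begin{equation}\label{bh2}
R_n=Q^{n-1}(y)\bigl[b(\varphi-\ell)E+\bigl(e(\varphi+(n-1)\ell)-nb\varphi\bigr)\Theta\bigr].
\end{equation}
This is a multiple of $L$ exactly when $e(\varphi+n\ell)=(nb+e)\ell$. For $e\ne0$ this gives 23). For $e=0$ it gives $b=0$ or $\ell=0$, hence 1) or 23). Suppose further that $R_n=0$. If $b\ne0$, then $\varphi=\ell$ and $e=b$, which is 10). If $b=0$, then $e=0$ or $\varphi=-(n-1)\ell$, which gives 1) or 4).

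Let $b\ne h$. Both $L$ and $Q$ annihilate $\log(x/z)$, so $0=R_n(\log(x/z))=\beta Q^n(y)$. Thus $\varphi=-(n-1)\ell$ and $\ell\ne0$. Whenever $\varphi=-m\ell$, we have $[Q,B]=-(abx+hkz)(E-m\Theta)$, and this field commutes with $Q$. Hence
\begin{equation}\label{star0}
R_n=Q^n(y)B-nQ^{n-1}(y)(abx+hkz)(E-m\Theta).
\end{equation}
For $m=n-1$ this is a multiple of $L$ only if $ab=hk=0$. We may assume $a\ne0$. Then $b=0$, $h\ne0$ and $k=c=f=0$, which is 12).

\medskip
\textbf{Case 2}: $\Delta\not\equiv0$ and $b=h$. Here $q=0$, $\sigma=-nby$ and $\tau=ey$. By Theorem \ref{crit}, either 1) holds, or $y(t)$ is a polynomial of some degree $m$ satisfying $(C_m)$. If $m=0$, we have 2). Otherwise apply Lemma \ref{poly} to $y$, with $\ell=dx+fz$. Its seven rows give, in order, 3), 4), 5), 6), 16), 7), 8).

\medskip
In the remaining cases $\Delta\not\equiv0$ and $\beta\ne0$. Put
\[
\omega=y/\Delta,\qquad \ell_0=\omega'/\omega=(d-a)x+(f-k)z.
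\]
By \eqref{pqr} we have $q=\beta\omega$, $\sigma=\omega S$ and $\tau=\omega T$, where
\begin{equation}\label{ST}
S=\beta\ell_0+n\bigl[(bg-ah)x+(bk-ch)z\bigr],\qquad T=e\Delta-\beta(ax+kz).
\end{equation}
Also $T-S=(nb+e)\Delta-\beta((na+d)x+(nc+f)z)$. Since $\beta\neq0$, alternative (III) is therefore equivalent to 23). It remains to examine (I), and (II) with $(S,T)\ne(0,0)$. In both, $\omega$ is a polynomial of some degree $D\le n+1$. If $D\ge1$, Lemma \ref{poly} applies to $\omega$ and $\ell_0$.

\medskip
\textbf{Case 3}: $D=0$. Then $d=a$ and $f=k$.

Suppose $S=T=0$. Then $ah=bg$ and $bk=ch$, and $T=0$ becomes $(e-b)(a-g)=(e-h)(c-k)=0$. As $b\ne h$ and $\Delta\not\equiv0$, we may assume $c=k$ and $a\neq g$. It follows that $e=b$ and $k=0$, which is 11).

Suppose $(S,T)\ne(0,0)$. Both forms are polynomials in $t$, so a power of $Q$ annihilates them. Such a linear form vanishes on every invariant line through the origin of the $(x,z)$-plane on which $Q\not\equiv0$. Applying this to the two axes gives $ak=0$.

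If $a\ne0=k$, then $S$ and $T$ are multiples of $z$. So $ah=bg$, $e(a-g)=\beta a$, $S=-nchz$ and $T=ecz$. Hence $c\ne0$, and $z(t)$ is a polynomial with $z'/z=gx$. No row of Lemma \ref{poly}, and no dual row, allows $k=0\ne c$. So $z$ is constant and $g=0$. Then $h=0$ and $e=b$, which is the dual of 13).

If $a=k=0$ and $cg\ne0$, then $Q\not\equiv0$ on the invariant line $gx=cz$. On that line $S=n\beta gx\not\equiv0$, which is impossible. If $a=k=cg=0$, we have 12) with $m=0$, or its dual.

\medskip
\textbf{Case 4}: $\omega$ is of type (b1), (b2) or (b3), with $i\ge1$. For each nonzero linear form $\ell$, the product $\omega\ell$ is a polynomial. Its degree is $D-1-N$ if $\ell$ is a multiple of $\eta$, and $D-1$ otherwise. Modulo constant multiples of $\eta$, \eqref{ST} gives
\begin{align*}
S&\equiv(D-n)\beta\,\xi&&\text{in (b1)},\\
S&\equiv\bigl((D-n)\beta-nNb\bigr)\xi,\qquad T\equiv(Ne+\beta)\xi&&\text{in (b2), (b3)}.
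\end{align*}
So (I) always holds if $D\le n-1$. If $D=n$, it always holds in (b1), and it holds in (b2), (b3) exactly when $b=0$. Writing $m=D-1$ and renaming $i-1$ as $i$, we obtain 14), 15), 16).

Alternative (II) with $(S,T)\ne(0,0)$ means $D=n+1$, $N\ge2$ and $S\equiv T\equiv0$ modulo $\eta$. This is impossible in (b1). In (b2) and (b3) it means $\beta=nNb$ and $e=-nb$, which gives 21) and 22).

\medskip
\textbf{Case 5}: $\omega$ is of any other type. We claim that $S$ and $T$ are multiples of $\ell_0$. Otherwise $\omega x$ and $\omega z$ are polynomials, because $\omega\ell_0=\omega'$ is one. In (c1) and (c2) this is impossible, as $x/z$ is not rational. In (b1)--(b3) with $i=0$ it is impossible, as $\omega\xi$ is not a polynomial.

In (a1) and (a2), $x$ and $z$ would be Laurent polynomials in $t$, and so would their logarithmic derivatives $ax+cz$ and $gx+kz$. Then $x$ and $z$ are monomials, and these two forms are multiples of $\xi$. This excludes (a2). In (a1) it forces $k=c=f=0$, and then $S,T$ are multiples of $x$ by \eqref{ST}. The claim follows.

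Since $\deg(\omega\ell_0)=D-1$, alternative (II) forces $S=T=0$. Alternative (I) means that $D\le n-1$, or that $D=n$ and $S=0$.

In (a2) and (b2), $\ell_0$ is a multiple of $\Delta$ but $ax+cz$ is not. As $S=\beta\ell_0-nb\Delta+n\beta(ax+cz)$, these two types do not occur. For the other types, substitution in \eqref{ST} gives the following.
\[
\begin{array}{l|l|l|c}
\text{type}&S,T\text{ are multiples of }\ell_0\text{ iff}&\text{and then }S\text{ equals}&\text{condition}\\\hline
(a1),\ k=0&\text{(always)}&\bigl((n-D)\beta a-nb(a-g)\bigr)x&12)\\
(a1),\ k\ne0&b=0,\ e=h&(D-n)ahx&13)\\
(b1)&h=(1-N)b,\ e=b&(n-D)bkz&17)\\
(b3)&b=(1-N)h,\ e=h&N^2(j-n)ahx&18)\\
(c1)&h=-b,\ e=0&4(n-j)b(ax+kz)&19)\\
(c2)&b=0,\ e=-h&(D-n)h(ax+cz)&20)
\end{array}
\]
In the first two rows $m=D-1$, and in the first $a\ne g$ because $\Delta\not\equiv0$. In (b1) and (b3) we may take $N\ge2$, since otherwise $\omega$ has only one root. For $D=n$, the form $S$ vanishes in the first row exactly when $b=0$. It always vanishes in the second, third and sixth rows, and never in the fourth and fifth. This gives the last column and completes the proof of necessity.

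\medskip
\textbf{Sufficiency.} For fixed integers, each of 1)--23) defines an irreducible variety. Indeed, 4) and 11) are irreducible quadrics in linear subspaces. The nine matrix entries in 23) are linear coordinates on the parameter space. The other conditions are linear. The integrable systems and the linearizable systems both form algebraic sets, so it suffices to treat a generic point of each variety.

In 1) and 2), \eqref{bh} gives $R_n=0$. In 3)--8), the converse part of Lemma \ref{poly} gives $Q^{m+1}(y)=0$, so $R_n=0$ by \eqref{bh} and $(C_m)$. In 9) and 10), $R_n=0$ by \eqref{star0} and \eqref{bh2}, respectively. These systems are linearizable by Theorem \ref{lin}.

A generic point of 11)--23) has $\Delta\not\equiv0$ and $\beta\ne0$. In 11) we have $\ell_0=S=T=0$, so (I) holds. In 12)--22), the converse part of Lemma \ref{poly} provides a curve $\gamma$ along which $\omega$ is a polynomial of the degree used in Case 4 or Case 5. The formulas for $S$ and $T$ found there give (I) for 12)--20), and (II) for 21) and 22). In 23), (III) holds. Theorem \ref{crit} completes the proof.
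\end{proof}

\section{Further results}\label{s6}

\subsection{The $(1:-3:1)$ resonance}

For $n=3$, Theorem \ref{main} reproduces the list computed in \cite{QAH}, with its Case 34 read as $b=e=h=0$. Up to duality and redundant subcases, the correspondence is as follows.
\[
\begin{array}{c|l||c|l||c|l}
\text{here}&\text{\cite{QAH}}&\text{here}&\text{\cite{QAH}}&\text{here}&\text{\cite{QAH}}\\\hline
1)&34&9)&9,33&17)&5,6\\
2)&7&10)&41.2&18)&23\\
3)&14,20&11)&41.1&19)&31\\
4)&32,35&12)&3,12,19&20)&22\\
5)&13,25&13)&4,29,30&21)&8,10,37,38\\
6)&27&14)&1,2,18&22)&11,24,39,40\\
7)&36&15)&15,16,21,26&23)&41\\
8)&28&16)&17&&
\end{array}
\]
In particular, Case 17 of \cite{QAH} is 16) with $(i,j,N)=(0,1,2)$, and Case 31 is 19) with $j=1$. Both are therefore analytically linearizable for all complex values of their parameters.

The scaling $(x,y,z)\mapsto\delta^{-1}(x,y,z)$, with time multiplied by $\delta$, extends Theorem \ref{main} to the eigenvalues $(\delta,-n\delta,\delta)$ for every $\delta\ne0$, as in \cite{QAH}.

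\subsection{The number of obstructions}

Obstructions of order $m$ are coefficients of resonant monomials of degree $m(n+1)$. By Theorem \ref{lin}, linearizability is decided in degree $n+1$. For integrability the exact bound is $(n+1)^2$.

\begin{proposition}
If system \eqref{sys} is integrable to order $n+1$, then it is integrable. For every $n\ge2$, the system
\[
\dot x=x(1+x+2y),\quad \dot y=y(-n-(n+1)x-ny),\quad \dot z=z\bigl(1+(n+2)x+(2-n-n^2)y+z\bigr)
\]
is integrable to order $n$ but is not integrable.
\end{proposition}

\begin{proof}
For $\Delta\not\equiv0$ the first assertion is in Theorem \ref{crit}. For $\Delta\equiv0$, Case 1 above used only integrability to order one.

In the example $\ell_0=-(n+2)x-z$, which is type (b2) with $N=n+1$ and $i=j=1$. So we may take $\omega=t(t^{n+1}-\rho)$. Then $\deg q=n+2$, and $\omega z$ is a nonzero constant. By \eqref{ST}, $S=-n(n-1)z$ and $T=-n^2z$. Hence $r$ is a nonzero constant and $\sigma=(n-1)r$. None of (I)--(III) holds, so the system is not integrable.

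By Lemma \ref{obs}(ii), a monomial with $\alpha$ factors from $q$ has degree at most $\alpha(n+1)-mn$ in $\B_m$, and at most $\alpha(n+1)-mn+1$ in $\A_m$. For $m\le n$ these numbers are negative, except in $\A_n$ with $\alpha=n-1$. By Lemma \ref{obs}(iii), those remaining terms add up to zero because $\sigma-(n-1)r=0$. Thus the system is integrable to order $n$.
\end{proof}

\end{document}
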